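\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}[1]{\mathcal{M}_{0,#1}}
\newcommand{\kf}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pent}{\operatorname{pent}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fox}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The homological pentagon equation and the double shuffle group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markarian showed that, for a symmetric element of the pro-unipotent
fundamental group of $\M{4}$, the regularized double shuffle relations amount
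to the pentagon equation modulo a subgroup $[K,K]$ of $\pi_1(\M{5})$.
We sharpen this theorem in three ways. The equivalence holds, with no symmetry
assumption, for all finite local systems; this gives double shuffle relations
for the profinite Grothendieck--Teichm\"uller group. In the pro-unipotent case,
$[K,K]$ can be replaced by a smaller normal subgroup $N$, with $[K,K]/N$ not
solvable. Finally, we compute the outer automorphism group of
$\pi_1^{un}(\M{5})/[K,K]$. Its pro-unipotent radical is exactly Racinet's
double shuffle group.
\end{abstract}

\maketitle

\section*{Introduction}

Multiple zeta values obey two systems of algebraic equations, each of which is
expected to be complete. One is Drinfeld's pentagon equation \cite{Dr}. The
other consists of the regularized double shuffle relations \cite{IKZ,Ra}. The
first system implies the second \cite{Fu}. The solutions of the first are now
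understood, thanks to the recent proofs of the Deligne--Drinfeld conjecture (see
\cite{Wi,Hi}). Much less is known about the second.

Following the program of Deligne and Terasoma \cite{DT}, Markarian \cite{Ma}
located the difference between the two systems. Let $K\subset\pi_1(\M{5})$ be
the common kernel of three of the five forgetful maps, and let $\pent(f)$ be the
defect of the pentagon equation for $f\in\pi_1(\M{4})$. His main theorem concerns
pro-unipotent elements with $f(X,Y)f(Y,X)=1$. It says that the double shuffle
relations are equivalent to $\pent(f)\in[K,K]$, and also to the vanishing of
$\pent(f)$ in the homology groups which compute multiplicative convolution. He
calls the last condition the homological pentagon equation. A Lie algebra
version appears in \cite{AHNRS}, which builds on \cite{HR} and also refers to
Enriquez and Furusho for the group statement.

This paper strengthens the theorem in three directions.

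First, we remove unipotence, and symmetry along with it. The equivalence holds
for every element of the commutator subgroup of the profinite, pro-$\ell$ or
pro-unipotent free group (Theorem~\ref{main}). Consequently the profinite
Grothendieck--Teichm\"uller group, and with it
$\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, satisfies double shuffle
relations which involve all finite covers of $\M{4}$. The new case here is the
profinite one. Pro-$\ell$ and pro-unipotent double shuffle groups in Betti
form were introduced in \cite{EF1}, and the pentagon defect of a non-symmetric
Lie series was considered in \cite{HR}.

Second, the double shuffle relations imply more of the pentagon equation than is
visible modulo $[K,K]$. In the pro-unipotent and pro-$\ell$ cases they force
$\pent(f)$ to act trivially on the homology of any tensor product of
\emph{three} translated local systems on $\mathbb C^*$. Hence $\pent(f)$ lies in
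a normal subgroup $N\subset[K,K]$. While $K/[K,K]$ is abelian, $[K,K]/N$
contains a free group of infinite rank.

Third, the double shuffle group can be recovered from the pro-unipotent group
$\pi_1^{un}(\M{5})/[K,K]$ alone. Theorem~\ref{out} states that
\[
\Out\bigl(\pi_1^{un}(\M{5})/[K,K]\bigr)\cong
\bigl(\mathrm{DMR}_0(\kf)\rtimes\kf^\times\bigr)\times S_3\times S_2 ,
\]
where $\mathrm{DMR}_0$ is Racinet's group. Automorphisms are not assumed to come
from an element $f$, to preserve inertia subgroups, or to commute with
permutations. Ihara's description of the Grothendieck--Teichm\"uller Lie
algebra by derivations \cite{Ih1} and the isomorphism
$\Out(\widehat\pi_1(\M{5}))\cong\widehat{GT}\times S_5$ of \cite{HMM} are the
models for this statement.

The main tool is the monodromy action on twisted cycles and cocycles of a fiber
of $\M{5}\to\M{4}$. The idea that this action produces the harmonic coproduct
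comes from \cite{DT} and was developed in \cite{EF1,Ma}. The closest precursor
of Theorem~\ref{out} is the work of Enriquez and Furusho, who describe
$\mathrm{DMR}_0$ as a stabilizer inside the group of automorphisms already known
to preserve inertia at $0$ and $1$, and who use this action to obtain inertia at
$\infty$ \cite{EF2}. We use their result, in the form proved by Ren \cite{Re}, to
construct automorphisms. The identity among six pentagons used for the second
result goes back to Stasheff and Drinfeld.

We do not prove that the double shuffle relations imply the full pentagon
equation. That remains the natural conjecture beyond our results.

Section~\ref{coc} describes the cocycles, and Section~\ref{cop} derives the
harmonic coproduct from them. Section~\ref{def} computes the pentagon defect and
proves Theorem~\ref{main}. Section~\ref{der} classifies the derivations of the
graded Lie algebra of the quotient, and Section~\ref{aut} proves
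Theorem~\ref{out}.

\subsection*{Notations}
The field $\kf$ has characteristic $0$. In Sections~\ref{coc}--\ref{def} we treat
three cases at once: groups are replaced by their profinite, pro-$\ell$ or
$\kf$-pro-unipotent completions, and $\Lambda$ is $\widehat{\mathbb Z}$,
$\mathbb Z_\ell$ or $\kf$ respectively. Subgroups are closed and tensor products
are completed. Maps are continuous; in the third case, maps out of groups are
morphisms of schemes.

We write $\Pi=\pi_1(\M{4})$ for the free group on $X,Y$, and $\Pi'$, $\Pi''$ for
its first two derived subgroups. Put $A=\Lambda[[\Pi]]$. In $A\otimes A$ we set
\[
X_1=X\otimes1,\quad X_2=1\otimes X,\quad Y_1=Y\otimes 1,\quad Y_2=1\otimes Y,
\quad \alpha=Y_1-1,\quad\beta=Y_2-1 .
\]
The completed group algebra of the subgroup generated by $Y_1,Y_2$ is denoted by
$\Lambda[[Y_1,Y_2]]$.

\section{Cocycles on the fiber}\label{coc}

\subsection{Braids}
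Let $P_n$ be the pure braid group on the strands $0,\dots,n-1$. It is generated by
\[
A_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\,\sigma_i^2\,
\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1},
\]
where $\sigma_i$ exchanges the strands $i$ and $i+1$. Forgetting a strand gives a
split extension with free kernel, and the action on the abelianization of the
kernel is trivial. Hence this extension remains exact in all three completions.

We identify $\Pi$ with $P_3$ modulo its center by $X=A_{01}$, $Y=A_{12}$. Let
$\Gamma=\pi_1(\M{5})$ be $P_4$ modulo its center, and let
$p_i\colon\Gamma\to\Pi$ forget the strand $i$. Put
\[
K=\ker p_1\cap\ker p_2\cap\ker p_3,\qquad F=\ker p_2,\qquad
\pi=(p_3,p_1)\colon\Gamma\to\Pi\times\Pi .
\]
Our strands $1,2,3$ are the points $3,4,5$ of \cite{Ma}. The group $K$ lifts
isomorphically to the common kernel of the three corresponding maps $P_4\to P_3$.

Introduce the elements
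\[
x=A_{01},\quad y=A_{12}A_{13}A_{12}^{-1},\quad a=A_{12},\quad b=A_{23},\quad
c=A_{02}A_{12},\quad q=aba^{-1}b^{-1}.
\]
The group $F$ is free on $a,b,c$. We have $p_2(x)=X$, $p_2(y)=Y$ and
\[
\pi(x)=X_1,\quad\pi(y)=1,\quad\pi(a)=Y_1,\quad\pi(b)=Y_2,\quad\pi(c)=X_1^{-1}X_2 .
\]
The monodromy is given by
\begin{equation}\label{braid}
\begin{aligned}
x^{-1}ax&=cac^{-1}, & x^{-1}bx&=b, & x^{-1}cx&=c,\\
y^{-1}ay&=aq^{-1}, & y^{-1}by&=qb, & y^{-1}cy&=cq^{-1}.
\end{aligned}
\end{equation}
Indeed, $xc$ is the full twist of the strands $0,1,2$, and $yab$ is the full
twist of the strands $1,2,3$. For the last relation, note that
$y=\sigma_1\sigma_2^2\sigma_1^{-1}$ commutes with
$ca^{-1}=\sigma_1\sigma_0^2\sigma_1^{-1}$.

\subsection{Cocycles}
Let $M=A/A(X-1)$, and denote the class of $u\in A$ by $\bar u$. If $H$ is the
normal closure of $Y$ in $\Pi$, then $M=\Lambda[[H]]$. Let $M_+$ be its
augmentation ideal. Since $M$ is a topologically free $\Lambda[[Y]]$-module and
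$Y-1$ is not a zero divisor in $\Lambda[[Y]]$, the elements $\alpha,\beta$ act on
$M\otimes M$ by closed embeddings. Put $\one=\bar1\otimes\bar1$.

A \emph{cocycle} is a map $\nu\colon F\to M\otimes M$ with
$\nu(uv)=\nu(u)+\pi(u)\nu(v)$. Its values on $a,b,c$ can be prescribed
arbitrarily. The coboundary of $m\in M\otimes M$ is $dm(u)=(\pi(u)-1)m$.
The group $\Gamma$ acts on cocycles by $(g\nu)(u)=\pi(g)\nu(g^{-1}ug)$, and
\begin{equation}\label{inner}
g\,dm=d(\pi(g)m)\quad(g\in\Gamma),\qquad
g\nu=\nu+d(\nu(g))\quad(g\in F).
\end{equation}
The value
\begin{equation}\label{nuq}
\nu(q)=\alpha\nu(b)-\beta\nu(a)
\end{equation}
vanishes on coboundaries. Writing a cocycle as the triple
$(\nu(a),\nu(b),\nu(c))$, we obtain from \eqref{braid}
\begin{equation}\label{action}
\begin{aligned}
x\nu&=\bigl(X_2\nu(a)-\alpha X_1\nu(c),\ X_1\nu(b),\ X_1\nu(c)\bigr),\\
(y-1)\nu&=\bigl(-Y_1\nu(q),\ \nu(q),\ -X_1^{-1}X_2\nu(q)\bigr).
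\end{aligned}
\end{equation}
We shall use the two cocycles
\[
\omega=(\alpha\one,0,0),\qquad\omega'=(0,\beta\one,0),\qquad
\omega+\omega'=d\one .
\]
By \eqref{inner} and \eqref{action}, $\omega$ is fixed by $b$ and $c$, while
$\omega'$ is fixed by $a$ and $x$.

\begin{prop}\label{Kab}
The cocycle $\omega$ induces an isomorphism $K/[K,K]\to M_+\otimes M_+$.
\end{prop}

\begin{proof}
Let $F_a$ and $F_b$ be generated by the conjugates of $a$, respectively $b$, by
the powers of $c$. The map $\pi$ sends them isomorphically onto $H\times1$ and
$1\times H$. Together they generate the kernel of $F\to\langle c\rangle$, which
contains $K$. Hence $K=[F_a,F_b]$.

On $F_a$ we have $\omega=d\one$, and on $F_b$ we have $\omega=0$. Identifying both
groups with $H$, we get
\[
\omega(uvu^{-1}v^{-1})=-(u-1)\otimes(v-1),\qquad u\in F_a,\ v\in F_b .
\]
The commutator map $H\times H\to K/[K,K]$ extends to a linear surjection from
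$M\otimes M$ which kills $M\otimes1$ and $1\otimes M$. Its restriction to
$M_+\otimes M_+$ is therefore surjective, and the composition of this restriction
with $\omega$ is $-\mathrm{id}$.
\end{proof}

\section{Harmonic coproduct}\label{cop}

Put $w_0=1$ and $w_n=X^n(1-Y)$ for $n\ge1$.

\begin{prop}\label{coprod}
There is a unique continuous linear map $\Delta_*\colon M\to M\otimes M$ such
that $\Delta_*(\bar1)=\one$ and, for all $m\in M$ and $n\geq 1$,
\begin{equation}\label{harm}
\Delta_*(Ym)=(Y\otimes Y)\Delta_*(m),\qquad
\Delta_*(w_nm)=\sum_{i=0}^n(w_i\otimes w_{n-i})\Delta_*(m).
\end{equation}
For every $g\in\Gamma$ one has
$(g\omega')(q)=\alpha\beta\,\Delta_*\bigl(\overline{p_2(g)}\bigr)$.
\end{prop}

\begin{proof}
Let $M_0\subset M$ be spanned by the classes of words in $Y,w_1,w_2,\dots$. It is
stable under $X$, by induction on the length of words, because $X\bar1=\bar1$,
$Xw_n=w_{n+1}$ for $n\ge1$, and $XY=X-w_1$. Positive words in $X,Y$ span a dense
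subspace of $A$. Hence $M_0$ is dense, and uniqueness follows.

By \eqref{inner}, $(g\omega')(q)$ depends only on $p_2(g)$. Since $x$ fixes
$\omega'$, this function on $\Pi$ extends to a linear map
$\Theta\colon M\to M\otimes M$, with $\Theta(\bar1)=\alpha\beta\one$. For any
cocycle $\nu$ and $n\ge1$, formulas \eqref{action} show that $x^n(y-1)\nu$ takes
the values
\[
\Bigl(-X_2^n+\sum_{0<i<n}\alpha X_1^iX_2^{n-i}\Bigr)\nu(q)
\qquad\text{and}\qquad X_1^n\nu(q)
\]
on $a$ and $b$. By \eqref{nuq},
\[
(x^n(y-1)\nu)(q)=\Bigl(\alpha X_1^n+\beta X_2^n
-\sum_{0<i<n}\alpha X_1^i\,\beta X_2^{n-i}\Bigr)\nu(q).
\]
Similarly $(y\nu)(q)=Y_1Y_2\nu(q)$. Thus $\Theta(m)=\alpha\beta\mu$ implies
\[
\Theta(Ym)=\alpha\beta\,Y_1Y_2\,\mu,\qquad
\Theta(w_nm)=\alpha\beta\sum_{i=0}^n(w_i\otimes w_{n-i})\mu .
\]
So $\Theta$ is divisible by $\alpha\beta$ on $M_0$, and therefore on $M$. The
quotient is $\Delta_*$.
\end{proof}

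We say that $f\in\Pi'$ satisfies the \emph{regularized double shuffle relations} if
\begin{equation}\label{dsr}
B\cdot\Delta_*(\bar f)=\bar f\otimes\bar f
\qquad\text{for some }B\in1+\alpha\beta\,\Lambda[[Y_1,Y_2]].
\end{equation}
The group $\Pi'/\Pi''$ is a free module of rank one over $\Lambda[[\Pi/\Pi']]$,
generated by $XYX^{-1}Y^{-1}$. If $g\in\Pi'$ has coordinate $\varphi_g(X,Y)$ in it,
we put
\[
B_g=1+\alpha\beta\,\varphi_g(Y_1,Y_2).
\]
Every $B$ allowed in \eqref{dsr} has this form.

\begin{rem}\label{graded}
Formula \eqref{harm} is the group form, or Betti form, of the harmonic coproduct;
compare \cite{EF1}. It says that $\sum w_nt^n$ is group-like. Substituting
$t/(1+t)$ for $t$, we see that the elements $(X-1)^{n-1}X(1-Y)$ obey the same
rule as the $w_n$. In logarithmic coordinates their leading terms are
$-e_0^{n-1}e_1$. Thus the associated graded of $\Delta_*$ is the familiar
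coproduct written in \cite{Fu,Ma}.
\end{rem}

\section{The pentagon defect}\label{def}

\subsection{Its class in the abelianization of $K$}
For $f\in\Pi'$ put
\[
S_f=f(A_{01},A_{12}A_{13})\,f(c,b),\qquad
T_f=f(A_{01}A_{02},A_{13}A_{23})\,f(x,a),
\]
\[
\pent(f)=f(a,b)^{-1}S_fT_f^{-1}.
\]
The equation $\pent(f)=1$ is Drinfeld's pentagon equation. Each of $p_1,p_2,p_3$
sends both $S_f$ and $T_f$ to $f$, and sends $f(a,b)$ to $1$. So $\pent(f)\in K$
for every $f\in\Pi'$. If $f$ is symmetric, this element agrees with the cyclic
product used in \cite{Ma}, up to conjugation and inversion.

\begin{prop}\label{class}
Let $f,g\in\Pi'$ and $\eta=T_f\omega$. Then $\eta$ is injective on $K/[K,K]$, and
\begin{equation}\label{formula}
\eta\bigl(g(a,b)^{-1}S_fT_f^{-1}\bigr)=B_g\,\Delta_*(\bar f)-\bar f\otimes\bar f .
\end{equation}
\end{prop}

\begin{proof}
Injectivity follows from Proposition~\ref{Kab}, because $K$ is normal in $\Gamma$.

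Let $s=f(A_{01}A_{02},A_{13}A_{23})$. We have $\pi(T_f)=(f,f)$, and $f(x,a)$ fixes
$\omega'$. Therefore
\[
\eta=T_f(d\one-\omega')=d(\bar f\otimes\bar f)-s\omega' .
\]
The element $s$ commutes with $a$, so $(s\omega')(a)=0$. Also $p_2(s)=f$. By
Proposition~\ref{coprod} and \eqref{nuq}, it follows that
$(s\omega')(b)=\beta\Delta_*(\bar f)$. Thus
\[
\eta(b)=\beta\bigl(\bar f\otimes\bar f-\Delta_*(\bar f)\bigr),\qquad
\eta(q)=-\alpha\beta\,\Delta_*(\bar f).
\]
On the other hand $(S_f\omega)(b)=0$, since the second factor of $S_f$ fixes
$\omega$ and the first commutes with $b$. For $u=S_fT_f^{-1}\in F$ we have
$S_f\omega=u\eta=\eta+d(\eta(u))$. Evaluating at $b$ and cancelling $\beta$ gives
\[
\eta(u)=\Delta_*(\bar f)-\bar f\otimes\bar f .
\]
Finally, the restriction of $\eta$ to $K$ is an $F$-equivariant homomorphism. So
$\eta(g(a,b))=\varphi_g(Y_1,Y_2)\eta(q)$, and \eqref{formula} follows.
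\end{proof}

\subsection{Three local systems}
In this subsection the completion is pro-$\ell$ or pro-unipotent. For
$j\in\{2,3,4\}$, let $C_j\subset P_5$ consist of the braids which become trivial
when the strand $j$ is forgotten, and also when only the strands $0,j,i$ are
kept, for each $i\ne0,j$. This is a normal subgroup.

The group $C=C_4$ lies in the free group
$E=\langle A_{04},A_{14},A_{24},A_{34}\rangle$. If we view $E$ as the fundamental
group of $\mathbb C^*\setminus\{z_1,z_2,z_3\}$, then $C$ is the common kernel of
the local systems
\[
\mathbf E_1(t/z_1)\otimes\mathbf E_2(t/z_2)\otimes\mathbf E_3(t/z_3),
\]
where the $\mathbf E_i$ are representations of $\Pi$. Define
\[
N=\{u\in[K,K]\subset P_4 : u\text{ acts trivially on }E/[C,C]\}.
\]
This is a normal subgroup of $\Gamma$. It acts trivially on the first homology of
all the local systems above.

\begin{prop}\label{small}
The group $[K,K]/N$ contains a discrete free group of infinite rank.
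\end{prop}

\begin{proof}
Killing $A_{04}$ maps $E$ onto the free group $E_3$ on $A_{14},A_{24},A_{34}$,
equivariantly for $\langle a,b\rangle$. As $C\subset E'$, we get a surjection
$E/[C,C]\to E_3/E_3''$. A discrete braid in $\langle a,b\rangle$ which acts
trivially on $E_3/E_3''$ has trivial Gassner matrix. Indeed, this matrix consists
of abelianized Fox derivatives, and Laurent polynomials embed in the completed
group ring. The Burau representation on three strands is faithful \cite{MP}, hence
so is the Gassner representation. Thus the second derived subgroup of the discrete
free group on $a,b$ lies in $[K,K]$ and meets $N$ trivially.
\end{proof}

\begin{prop}\label{triple}
If $\pent(f)\in[K,K]$, then $\pent(f)\in N$.
\end{prop}

\begin{proof}
Write $P=\pent(f)\in P_4$. For $0\le i\le3$, let $d_i\colon P_4\to P_5$ double the
strand $i$. Let $d_{-1}$ and $d_4$ add a straight strand on the left and on the
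right.

Consider the three-dimensional associahedron, whose vertices are the bracketings
of five letters. Label each edge $(UV)W\to U(VW)$ by the cabling of $f$ along the
blocks $U,V,W$. The boundary of this polytope is a sphere made of three squares
and six pentagons. The product of the labels around a square is $1$, since a
cabled braid commutes with braids inside its blocks. The products around the
pentagons are conjugate to $d_i(P)^{\pm1}$, $-1\le i\le4$.

Fix $j\in\{2,3,4\}$ and $i\ne j-1,j$. We claim that $d_i(K)\subset C_j$. The strand
$j$ is the only descendant under $d_i$ of one of the strands $1,2,3$, so
forgetting it kills $d_i(K)$. Suppose next that we keep only the strands $0$, $j$
and one more. The strand $0$ does not descend from any of $1,2,3$. Hence one of
these three has no descendant left, and again $d_i(K)$ is killed. This proves
the claim.

Modulo $[C_j,C_j]$, the products around all faces except two are therefore
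trivial. It follows that
\begin{equation}\label{conj}
d_{j-1}(P)\ \text{ is conjugate to }\ d_j(P)^{\pm1}\ \text{ in }\ P_5/[C_j,C_j].
\end{equation}

Put $\tau_4=1$ and $\tau_j=\tau_{j+1}\sigma_j$. Conjugation by $\tau_j$ is an
automorphism of $P_5$, and it sends $C_j$ to $C$. Let
$u_j=\tau_jd_j(P)\tau_j^{-1}$ for $1\le j\le4$. For $j\le3$ the element $d_j(P)$
commutes with $\sigma_j$. So $u_j=\tau_{j+1}d_j(P)\tau_{j+1}^{-1}$, and $u_j$
commutes with $\tau_{j+1}\sigma_j^2\tau_{j+1}^{-1}=A_{j4}$. By \eqref{conj}, the
elements $u_1,\dots,u_4$ are conjugate up to inversion in $P_5/[C,C]$.

In this quotient, $u_4=d_4(P)$ thus commutes with some conjugates of $A_{14}$,
$A_{24}$ and $A_{34}$. It also commutes with $A_{04}A_{14}A_{24}A_{34}$, as does
all of $d_4(P_4)$. These four elements span the abelianization of the
pro-nilpotent group $E/[C,C]$, so they generate it. Hence $P$ acts trivially on it.
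\end{proof}

\subsection{Double shuffle relations}
Let $\mathbf E,\mathbf F$ be representations of $\Pi$. They are finite
$\Lambda$-modules in the first two cases, and finite-dimensional unipotent
representations in the third. The loop $\pent(f)\in F$ acts trivially on
$p_3^*\mathbf E\otimes p_1^*\mathbf F$. Together with any vector of this
representation, it defines a class in $H_1(F,p_3^*\mathbf E\otimes p_1^*\mathbf F)$.
As in \cite{Ma}, we say that $f$ satisfies the \emph{homological pentagon equation}
if all these classes vanish. By passing to the limit over quotients of $A$, this
means that the three Fox derivatives of $\pent(f)$ vanish in $A\otimes A$.

\begin{theorem}\label{main}
Let $\Pi$ be the profinite, pro-$\ell$ or pro-unipotent free group on $X,Y$. For
any $f\in\Pi'$, the following conditions are equivalent:
\begin{enumerate}
\item $\pent(f)\in[K,K]$;
\item $f$ satisfies the homological pentagon equation;
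\item $f$ satisfies the regularized double shuffle relations \eqref{dsr}.
\end{enumerate}
If they hold, then $B=B_f$ in \eqref{dsr}. In the pro-$\ell$ and pro-unipotent
cases they are also equivalent to
\begin{enumerate}
\item[(4)] $\pent(f)\in N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fox derivatives with values in $A\otimes A$ are additive on $K$, so (1) implies
(2). Under (2), every cocycle vanishes on $\pent(f)$. Then \eqref{formula} with
$g=f$ gives (3).

Assume (3), and write $B=B_g$. By Proposition~\ref{class},
\[
g(a,b)^{-1}S_fT_f^{-1}\in[K,K].
\]
The map $p_0$ sends this element to $g^{-1}f$. It sends $K=[F_a,F_b]$ into $\Pi'$.
Hence $g^{-1}f\in\Pi''$ and $B=B_f$. Now Proposition~\ref{class} with $g=f$
gives (1).

The last assertion follows from Proposition~\ref{triple}.
\end{proof}

Elements $(\lambda,f)$ of the profinite group $\widehat{GT}$ satisfy $\pent(f)=1$
by definition, and $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ embeds in
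$\widehat{GT}$ \cite{Dr,Ih2}.

\begin{cor*}
For every $(\lambda,f)\in\widehat{GT}$, and in particular for every element of
$\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, the identity
$B_f\,\Delta_*(\bar f)=\bar f\otimes\bar f$ holds in
$\widehat{\mathbb Z}[[H\times H]]$.
\end{cor*}

\section{Derivations}\label{der}

\subsection{Graded Lie algebras}
From now on $\Gamma$ is pro-unipotent. Its graded Lie algebra $\fp$ has generators
$t_{ij}=t_{ji}$ of degree one, for distinct $i,j\in\{0,1,2,3,\infty\}$, and
relations
\begin{equation}\label{rel}
[t_{ij},t_{kl}]=0,\qquad t_{ij}=t_{kl}+t_{km}+t_{lm}
\qquad(i,j,k,l,m\text{ distinct}).
\end{equation}
We reuse the earlier letters for leading terms:
\[
x=t_{01},\quad y=t_{13},\quad a=t_{12},\quad b=t_{23},\quad c=t_{02}+t_{12}.
\]
These elements form a basis of $\fp_1$, and
\begin{equation}\label{rel2}
[x,b]=[x,c]=[x+c,a]=[a,b+y]=[b,a+y]=[c-a,y]=0 .
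\end{equation}

Likewise, $X,Y$ now generate a free Lie algebra $L$ with enveloping algebra $U$.
We put $R=U\otimes U$ and $M=U/UX$. Then $M$ is the enveloping algebra of the ideal
$\fh\subset L$ generated by $Y$, and $\fh$ is free on the elements $\ad_X^iY$. In
particular $L_n$ embeds in $M$ for $n\ge2$.

The maps $p_i\colon\fp\to L$ and $\pi=p_3\otimes1+1\otimes p_1\colon\fp\to R$
satisfy $p_2(x)=X$, $p_2(y)=Y$ and
\[
\pi(x)=X_1,\quad\pi(y)=0,\quad\pi(a)=Y_1,\quad\pi(b)=Y_2,\quad\pi(c)=X_2-X_1 .
\]
The ideal $\ff=\ker p_2$ is free on $a,b,c$. Put
\[
\fk=\ker p_1\cap\ker p_2\cap\ker p_3,\qquad \fk^{ab}=\fk/[\fk,\fk],\qquad
\fq=\fp/[\fk,\fk].
\]
The ideals generated by $a,b,y$ in $\fp/\fk\subset L^3$ are the three copies of
$\fh$. So $\fp/\fk$ coincides with $L^3$ in degrees at least $2$.

As in Proposition~\ref{Kab}, $\fk^{ab}$ is generated over $U\fh\otimes U\fh$ by
the elements
\[
[\ad_c^ia,\ad_c^jb]=(-\ad_x)^i\ad_{x+c}^j[a,b].
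\]
In particular $[a,b]$ generates $\fk^{ab}$ as a $\fp$-module. The Lie cocycle
$\omega$ with values $(Y_1\one,0,0)$ on $(a,b,c)$ sends these elements to
$\pm\ad_X^iY\otimes\ad_X^jY$, which freely generate $M_+\otimes M_+$. Hence
\begin{equation}\label{kab}
\omega\colon\fk^{ab}\xrightarrow{\ \sim\ }M_+\otimes M_+ .
\end{equation}

Identify $M$ also with the free algebra on the elements $v_n=-X^{n-1}Y$, with
$\Delta_*v_n=\sum v_i\otimes v_{n-i}$ and $v_0=1$. For $\psi\in L_n$ put
\[
\delta\psi=\Delta_*\bar\psi-\bar\psi\otimes1-1\otimes\bar\psi .
\]
Racinet's Lie algebra $\dmr$ is spanned by the $\psi\in L_n$, $n\ge3$, for which
$\bar\psi+\frac{(-1)^{n-1}}{n}(\bar\psi|v_n)v_1^n$ is primitive. Here
$(\bar\psi|v_n)$ is the coefficient of $v_n$. This condition is equivalent to
\begin{equation}\label{ds}
\delta\psi\in\kf[Y_1,Y_2].
\end{equation}
Indeed, under \eqref{ds} the polynomial $\delta\psi$ is a symmetric additive
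$2$-cocycle, so $\bar\psi+\mu v_1^n$ is primitive for some $\mu$. Modulo
commutators, a primitive element of degree $n$ is a multiple of the $n$-th
coefficient of $\log\sum v_it^i$. As $\psi$ does not contain the word $Y^n$, this
gives the stated value of $\mu$.

For $\psi\in L$, let $D_\psi$ be the derivation $X\mapsto[\psi,X]$, $Y\mapsto0$.
Racinet's theorem \cite{Ra} says that the commutator of these derivations makes
$\dmr$ a Lie algebra, whose completion is the Lie algebra of the pro-unipotent
group $\mathrm{DMR}_0$. We shall also use the theorem of \cite{Re} (see also
\cite{EF2}) that every $\psi\in\dmr$ satisfies
\begin{equation}\label{special}
[\psi(X,Y),X]+[\psi(-X-Y,Y),-X-Y]=0 .
\end{equation}

\subsection{From double shuffle relations to derivations}

\begin{prop}\label{exist}
Let $\psi\in\dmr$ have degree $n$. There is a derivation of $\fq$ of degree $n$
which induces $D_\psi$, up to inner derivations, through each of $p_1,p_2,p_3$. Its
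outer class is invariant under the permutations of $\{1,2,3\}$ and of
$\{0,\infty\}$.
\end{prop}

\begin{proof}
For $\gamma\in L_n$, write $\gamma\equiv\varphi(\ad_X,\ad_Y)[X,Y]$ modulo $L''$, and
put $b_\gamma(s,t)=st\,\varphi(s,t)$. By \eqref{ds} and the counit property, we can
choose $\gamma$ with $b_\gamma(Y_1,Y_2)=-\delta\psi$. Apply \eqref{formula} to group
elements with leading terms $\psi$ and $\gamma$, and take the terms of degree $n$.
By Remark~\ref{graded} and \eqref{kab}, we obtain in $\fq$
\begin{equation}\label{liepent}
\psi(t_{01},t_{0\infty})+\psi(t_{3\infty},t_{23})
=\gamma(t_{12},t_{23})+\psi(t_{3\infty},t_{0\infty})+\psi(t_{01},t_{12}).
\end{equation}
Here the arguments have been simplified by \eqref{rel}, dropping summands which
commute with both of them. Applying $p_0$ gives $\gamma\equiv\psi$ modulo $L''$. So
we may take $\gamma=\psi$.

The polynomial $b_\psi(s,t)$ is symmetric, because $\Delta_*$ is cocommutative. By
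\eqref{special} modulo $L''$, it is also invariant under $s\mapsto r=-s-t$. Hence
it is symmetric in $r,s,t$. Since $1/st+1/tr+1/rs=0$, we get in $\fq$
\begin{equation}\label{tri}
\psi(u,u')+\psi(u',u)=0,\qquad \psi(u,u')+\psi(u',u'')+\psi(u'',u)=0,
\end{equation}
where $u,u',u''$ are $t_{12},t_{23},t_{13}$ in any order.

Call two generators \emph{adjacent} if their index sets are disjoint. Each
generator $t\ne t_{0\infty}$ has exactly one neighbor $t^*$ among
$t_{12},t_{13},t_{23},t_{0\infty}$. We assign an element
$\lambda_{t,u}=\lambda_{u,t}\in\fq_n$ to each adjacent pair, so that
\begin{equation}\label{lambda}
\lambda_{t_{0\infty},u}-\lambda_{t_{0\infty},u'}=\psi(u,u'),\qquad
\lambda_{t,u}-\lambda_{t,t^*}=\psi(u,t^*)\quad(t\ne t_{0\infty}).
\end{equation}
The first rule is consistent by \eqref{tri}. Let $\{i,j,k\}=\{1,2,3\}$. The second
rule for $t=t_{ij}$ defines $\lambda$ on the pairs $(t_{ij},t_{0k})$ and
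$(t_{ij},t_{k\infty})$. Each remaining pair $(t_{0i},t_{k\infty})$ receives two
prescriptions. They agree by \eqref{liepent}, with $1,2,3$ replaced by $i,j,k$. So
$\lambda$ exists, and it is unique up to a common summand.

Set $Dt=[\lambda_{t,u},t]$. By \eqref{lambda} this does not depend on the neighbor
$u$. Hence $D$ respects the commutation relations in \eqref{rel}. The linear
relations say that $t=u+u'+u''$ is the sum of its three neighbors. Take $u''=t^*$ if
$t\ne t_{0\infty}$. Then
\[
D(u+u'+u'')-Dt=[\psi(u,u''),u]+[\psi(u',u''),u'].
\]
This vanishes by \eqref{special}, because $t$ commutes with $u,u',u''$.

Thus $D$ is a derivation $\fp\to\fq$. It preserves each $\ker p_i$, so it maps $\fk$
to the abelian ideal $\fk^{ab}$, and therefore kills $[\fk,\fk]$. The remaining
assertions follow from the rules \eqref{lambda} and their symmetry.
\end{proof}

\subsection{Action on cycles}
Let $D$ be any derivation of $\fq$ of degree $n\ge1$. The restriction of $p_iD$ to
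$\ker p_i$ is a map of $\fp$-modules, and it factors through the abelianization of
$\ker p_i$. That module is trivial and $L$ has no center, so the restriction is
zero. Thus
\[
p_iD=D_ip_i\qquad(i=1,2,3)
\]
for derivations $D_i$ of $L$. Let $D'=D_3\otimes1+1\otimes D_1$, a derivation of $R$.

Consider the free left $R$-module on symbols $\fox a,\fox b,\fox c$. Extend
$s\mapsto\fox s$ linearly to $\ff$ by the rule
$\fox{[s,s']}=\pi(s)\fox{s'}-\pi(s')\fox s$. This map kills $[\fk,\fk]$. It is
injective on $\fk^{ab}$, because $\omega$ factors through it. The formula
\[
\fox s\,u=\pi(u)\fox s+\fox{[s,u]}
\]
defines an $R$-linear right action of $\fq$. For $u\in\ff$ it reads
$\fox s\,u=\pi(s)\fox u$.

For a right $R$-module $V$, let $Z(V)=H_1(\ff,V)$ be the space of \emph{cycles}
\[
z=r_a\fox a+r_b\fox b+r_c\fox c,\qquad r_s\in V,\qquad
r_aY_1+r_bY_2+r_c(X_2-X_1)=0 .
\]
The ideal $\ff$ kills cycles, so $Z(V)$ is a right $U$-module through $p_2$. Put
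$\kappa=\fox{[a,b]}=Y_1\fox b-Y_2\fox a$. By \eqref{rel2},
\begin{equation}\label{cyc}
zX=r_aX_2\fox a+r_bX_1\fox b+(r_cX_1-r_aY_1)\fox c,\qquad
zY=(r_b-r_a-r_c)\kappa .
\end{equation}
Consequently
\begin{equation}\label{kappa}
\kappa X^mY=\Delta_m\kappa,\qquad
\Delta_m=Y_1X_1^m+Y_2X_2^m-\sum_{i+j=m-1}Y_1X_1^i\,Y_2X_2^j .
\end{equation}

Suppose that $V$ carries an operator $D_V$ with $D_V(vr)=D_V(v)r+vD'(r)$. The
formula $\nabla(v\fox s)=D_V(v)\fox s+v\fox{Ds}$ is compatible with the rules above,
by the Leibniz identity. It defines an operator on $Z(V)$ with
\begin{equation}\label{nabla}
\nabla(zu)=\nabla(z)u+zD_2(u),\qquad u\in U .
\end{equation}

\begin{prop}\label{inertia}
For $i=1,2,3$ and $T\in\{X,Y,X+Y\}$, one has $D_i(T)\in[T,L]$.
\end{prop}

\begin{proof}
Permutations of $\{1,2,3\}$ permute the maps $p_i$ up to the involution
$X\mapsto-X-Y$, $Y\mapsto Y$, and $(13)$ induces this involution through $p_2$. So
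it suffices to treat $i=2$ and $T=X,Y$.

Take $V=U\otimes\kf(\lambda)$, on which $X_2$ acts by $0$ and $Y_2$ by $\lambda$.
Since $D_1(L)\subset[L,L]$, we may take $D_V=D_3$. Then $Z(V)$ is a free left
$V$-module with coordinates $(r_c,-r_a)$. By \eqref{cyc}, $U$ acts on these rows
through
\[
\rho(X)=\begin{pmatrix}X&0\\Y&0\end{pmatrix},\qquad
\rho(Y)=\begin{pmatrix}0&X-\lambda\\0&Y+\lambda\end{pmatrix}.
\]
(These are a form of the convolution matrices of Dettweiler and Reiter
\cite{DR}.) If $Q$ is the matrix of $\nabla$, then \eqref{nabla} reads
\begin{equation}\label{matrix}
\rho(D_2u)=D_3\rho(u)+\rho(u)Q-Q\rho(u).
\end{equation}
Let $\mathbf c_X,\mathbf c_Y$ be the nonzero columns of $\rho(X),\rho(Y)$. They are
right linearly independent over $V$. Indeed, if $\mathbf c_Xr=\mathbf c_Yr'$, then
adding the two entries gives $r=r'$, and then $\lambda r=0$.

Write $D_2X=Xu'+Yu''$. The second column of $\rho(D_2X)$ is
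$\mathbf c_X\rho(u')_{12}+\mathbf c_Y\rho(u'')_{22}$. By \eqref{matrix} it lies in
$\mathbf c_XV$, so $\rho(u'')_{22}=0$. This entry is a polynomial in $\lambda$. If
$u''=wY+w'X$, its value at $\lambda=0$ is $Yw$. Hence $w=0$: no word of $D_2X$ both
begins and ends with $Y$. The first column of $\rho(D_2Y)$ shows in the same way
that no word of $D_2Y$ both begins and ends with $X$.

It remains to recall why a Lie element of degree at least $2$ with no word
$Y\cdots Y$ lies in $[X,L]$; compare \cite{Sc}. Encode its component of degree $d$ in
$Y$ by a polynomial $h(s_1,\dots,s_d)$, where $\ad_X^{i_1}Y\cdots\ad_X^{i_d}Y$
corresponds to $s_1^{i_1}\cdots s_d^{i_d}$. The coefficients of the words
$X^{j_0}Y\cdots YX^{j_d}$ have generating function $h(t_0-t_1,\dots,t_{d-1}-t_d)$.
By hypothesis this vanishes at $t_0=t_d=0$, so $h$ is divisible by
$s_1+\dots+s_d$. Multiplication by this sum is $\ad_X$. Being a Lie element is a
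linear condition on the permutations of the variables, so it passes to the
quotient of $h$ by this symmetric polynomial.
\end{proof}

\begin{prop}\label{eigen}
If $z\in Z(R)$ satisfies $zY=(Y_1+Y_2)z$, then $z\in\kf[Y_1,Y_2]\,\kappa$.
\end{prop}

\begin{proof}
By \eqref{cyc}, $r_c=0$. The equation $r_aY_1+r_bY_2=0$ then gives $z=h\kappa$ with
$h\in R$. Since $\kappa Y=(Y_1+Y_2)\kappa$, the element $h$ commutes with $Y_1+Y_2$.

Fix the number of letters $X$ in each tensor factor, and encode the lengths of the
runs of $Y$ by commuting variables. Then $\ad_{Y_1+Y_2}$ is multiplication by a
linear form. This form is nonzero unless no $X$ occurs. So $h\in\kf[Y_1,Y_2]$.
\end{proof}

\subsection{From derivations to double shuffle relations}

\begin{prop}\label{necess}
Let $n\ge2$. After subtracting an inner derivation from $D$, we have
$D_1=D_2=D_3=D_\psi$ for some $\psi\in\dmr$.
\end{prop}

\begin{proof}
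The map $\fp_n\to L_n^3$ is surjective. By Proposition~\ref{inertia}, we may
therefore assume $D_i=D_{\psi_i}$ with $\psi_i\in L_n$. First take $V=R$ and
$D_V=D'$. Applying $\nabla$ to $\kappa Y=(Y_1+Y_2)\kappa$ and using
Proposition~\ref{eigen}, we get
\[
\fox{D[a,b]}=h\kappa,\qquad h\in\kf[Y_1,Y_2].
\]

Next take $V=U^\flat\otimes U^\flat$, where $U^\flat=U/XU$. The operator
$u\mapsto D_i(u)-\psi_iu$ preserves $XU$. These operators, for $i=3$ and $i=1$,
define $D_V$, with
\[
D_V(\one)=-\psi_3\otimes1-1\otimes\psi_1 .
\]
The cycle $z_0=\one\fox c$ satisfies $z_0X=0$ and $z_0Y=-\one\kappa$. We claim that
it spans the kernel of $X$ on $Z(V)$. On $U^\flat$, right multiplication by $Y$ is
injective, right multiplication by $X$ has kernel $\kf$, and their images meet
trivially. So by \eqref{cyc}, $zX=0$ forces $r_a=0$ and
$r_b,r_c\in1\otimes U^\flat$. The cycle condition becomes $r_bY_2+r_cX_2=0$. Hence
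$r_b=0$ and $r_c\in\kf\one$, as claimed.

Applying $\nabla$ to $z_0X=0$ gives $(\nabla z_0+z_0\psi_2)X=0$. For degree reasons,
$\nabla z_0=-z_0\psi_2$. Applying $\nabla$ to $z_0Y=-\one\kappa$ now gives
\[
-z_0\psi_2Y=(\psi_3\otimes1+1\otimes\psi_1-h)\,\kappa .
\]
By \eqref{kappa}, $-z_0uY=\Delta^\flat(u)\kappa$ for all $u\in U$, where
$\Delta^\flat\colon U^\flat\to V$ is obtained from $\Delta_*$ by reversing all words.
Reversal multiplies $L_n$ by $(-1)^{n-1}$. Comparing the coefficients of $\fox b$,
we conclude that
\[
\Delta_*\bar\psi_2\equiv\bar\psi_3\otimes1+1\otimes\bar\psi_1
\pmod{\kf[Y_1,Y_2]} .
\]
Apply the counit to either factor. Since no $\psi_i$ contains the word $Y^n$, we get
$\psi_1=\psi_2=\psi_3$. Their common value $\psi$ satisfies \eqref{ds}.

If $n\ge3$, this means that $\psi\in\dmr$. If $n=2$, then $\psi$ is a multiple of
$[X,Y]$, and the condition $D_\psi(X+Y)\in[X+Y,L]$ forces $\psi=0$.
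\end{proof}

\begin{prop}\label{rigid}
If $n=1$, or if $D_1=D_2=D_3=0$, then $D$ is inner.
\end{prop}

\begin{proof}
All derivations of $L$ of degree one are inner. The map $\pi$ is surjective in
degree one, with kernel $\kf y$. So in both cases we may assume
\[
D_1=D_3=0,\qquad D_2=\mu\ad_X,\qquad\text{with }\mu=0\text{ if }n>1 .
\]
Take $V=R$ and $D_V=0$. By \eqref{nabla}, the operator $z\mapsto\nabla z+\mu zX$
commutes with the actions of $R$ and $U$. By Proposition~\ref{eigen} it sends
$\kappa$ to $h\kappa$, where $h\in\kf[Y_1,Y_2]$ has degree $n$. By \eqref{kappa},
$h$ commutes with $\Delta_1$, that is, $Y_1[h,X_1]+Y_2[h,X_2]=0$. The two terms
vanish separately, so $h=0$. Thus
\[
\fox{D[a,b]}=-\mu\,\kappa X .
\]
If $n=1$, the left side equals $\fox{[u,[a,b]]}=\pi(u)\kappa-\kappa\,p_2(u)$ for some
$u\in\fp_1$. It is therefore a combination of
\[
Y_1\kappa,\qquad Y_2\kappa,\qquad(X_2-X_1)\kappa,\qquad X_1\kappa-\kappa X .
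\]
As $\kappa$ and $\kappa X$ are independent over $R$, this forces $\mu=0$.

In all cases, then, $D$ takes values in $\fk^{ab}$ and kills $[a,b]$. It kills the
module $\fk^{ab}$ generated by $[a,b]$, and so it is a cocycle on $\fp/\fk$. By
\eqref{kab} we regard its values as elements of $M_+\otimes M_+$.

Let $\fh_a$ be the ideal of $\fp/\fk$ generated by $a$. It commutes with $b$, so
$\pi(u)D(b)=Y_2D(u)$ for $u\in\fh_a$. For $u=a$, this gives $D(a)=Y_1m$ and
$D(b)=Y_2m$ for some $m\in M\otimes M$. Both values lie in $M_+\otimes M_+$, hence so
does $m$. It follows that $D(u)=\pi(u)m$ on $\fh_a$. After subtracting an inner
derivation, $D$ vanishes on $\fh_a$. Then $Y_1D(v)=D[a,v]=0$ for every $v$, so $D=0$.
\end{proof}

\section{Automorphisms and the double shuffle group}\label{aut}

Let $S_3\times S_2$ act by permuting $\{1,2,3\}$ and $\{0,\infty\}$, and let
$\kf^\times$ act through the grading.

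\begin{prop}\label{degzero}
The group of graded automorphisms of $\fq$ is $\kf^\times\times S_3\times S_2$.
\end{prop}

\begin{proof}
Two nonzero ideals of $L$ never commute. Hence a graded surjection $\fq\to L$ kills
$\fk^{ab}$, and it is nonzero on exactly one of the three copies of $\fh$ in
$\fp/\fk$. It then kills the ideal $\ker p_i$ which commutes with that copy. So a
graded automorphism $\theta$ permutes the three ideals $\ker p_i$. Composing with
an element of $S_3$, we may assume that it preserves each of them.

In degree one these ideals are spanned by $\{x,a,y\}$, $\{c,a,b\}$ and
$\{x+c,b,y\}$. Thus $a,b,y$ are eigenvectors of $\theta$, and $\theta$ is scalar
modulo their span. After rescaling,
\[
\theta x=x+\mu a+\mu'y,\qquad\theta c=c-\mu a+\mu''b .
\]
Now apply $\theta$ to \eqref{rel2}, and recall that $[a,b]\ne0$ in $\fq$. The fourth
and fifth relations show that $a,b,y$ have a common eigenvalue $\epsilon$. The first
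and third give $\mu=\mu'=\mu''$. The sixth gives $\epsilon=1-2\mu$, and the second
gives $\mu^2=\mu$. For $\mu=0$ we get the identity. For $\mu=1$ we get the
transposition $(0\,\infty)$ composed with $-1\in\kf^\times$.
\end{proof}

\begin{theorem}\label{out}
The Lie algebra of outer derivations of $\fq$ of positive degree is isomorphic to
$\dmr$. The outer automorphism group of the pro-unipotent group
$\pi_1^{un}(\M{5})/[K,K]$ over $\kf$ is isomorphic to
\[
\bigl(\mathrm{DMR}_0(\kf)\rtimes\kf^\times\bigr)\times S_3\times S_2 .
\]
\end{theorem}

\begin{proof}
The assignment $D\mapsto D_2$ is a homomorphism from outer derivations of $\fq$ to
outer derivations of $L$. For $0\ne\psi\in L_n$ with $n\ge2$, the derivation $D_\psi$
is not inner, since the centralizer of $Y$ in $L$ is $\kf Y$. By
Propositions~\ref{necess} and~\ref{rigid}, the homomorphism is therefore injective
in positive degrees, with image contained in $\dmr$. By Proposition~\ref{exist}, its
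image is all of $\dmr$.

A rational associator \cite{Dr} gives an isomorphism of $\Gamma$ with the exponential
group of the completion of $\fp$. It sends each $A_{ij}$ to a conjugate of
$\exp t_{ij}$, so it matches the kernels of the maps $p_i$. Hence $\Gamma/[K,K]$ is
the exponential group of the completion $\widehat\fq$.

Automorphisms of $\widehat\fq$ preserve the lower central series, which is the degree
filtration. Each of them is thus uniquely the product of a graded automorphism and
the exponential of a derivation which raises the filtration. Modulo inner
automorphisms, the latter form the pro-unipotent group attached to $\dmr$, which is
$\mathrm{DMR}_0(\kf)$. The graded automorphisms are given by
Proposition~\ref{degzero}. Finally, $S_3\times S_2$ acts trivially on $\dmr$ by
Proposition~\ref{exist}.
\end{proof}

\end{document}
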